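\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ph}{\varphi}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title[A sharp functorial Dowker theorem]{A sharp functorial Dowker theorem and the volume of dual cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

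\begin{document}

\begin{abstract}
The functorial Dowker theorem of Chowdhury and M\'emoli provides homotopy equivalences between the two simplicial complexes of a relation that commute with inclusions up to homotopy. We determine exactly how small these equivalences can be. When simplices are realized as orthants of unit spheres, the classical equivalence can spread a $k$-simplex over a volume of $k^{k/2}e^{O(k)}$. We construct equivalences that send every $k$-simplex to a singular simplex of volume at most $(k+1)(\pi/2)^k$, for all $k$ at once, and that commute strictly with the inclusions in a sequence of relations. The constant is optimal for every $k\geq1$, even for a single relation and among all homotopy equivalences. We also characterize the index posets over which strict commutation is possible, and we show that the volume bound remains optimal up to a polynomial factor for individual homology classes.
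\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relation $R\subseteq X\times Y$ determines two simplicial complexes. The simplices of $E_R$ are the finite nonempty subsets of $X$ whose elements are all related to one element of $Y$, and $F_R$ is defined on $Y$ in the same way. Dowker \cite{Dow52} proved that these complexes have the same homology, and Bj\"orner \cite[Theorem 10.9]{Bjo95} showed that they are homotopy equivalent. Chowdhury and M\'emoli \cite{CM18} proved that the equivalence is compatible with inclusions of relations. It follows that the source and sink filtrations of an asymmetric network have the same persistence diagrams.

This theorem has been extended in several directions. Virk \cite{Vir19} and Brun and Salbu \cite{BS22} treat more general morphisms of relations, and the latter authors connect $E_R$ and $F_R$ by a strictly natural zigzag. For finite relations, the complexes have the same simple homotopy type \cite{Bar11,BG24}. There are further proofs \cite{Yoo24,dS26}, as well as versions for categories \cite{BFS23} and for multiway relations \cite{dS+25}.

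These results are qualitative. They say which feature of $E_R$ corresponds to a given feature of $F_R$, but not how large it is. Dowker's construction passes through a barycentric subdivision, and so it replaces a $k$-simplex by as many as $(k+1)!$ simplices. We are not aware of earlier work on whether this cost is necessary. Our goal is to find the least possible cost.

\subsection{Contributions and an outline of the method}

We begin with the theorem to be strengthened. A \emph{witness} for a simplex $S\in F_R$ is a point $x_S\in X$ with $\{x_S\}\times S\subseteq R$. A choice of witnesses defines a simplicial map $S\mapsto x_S$ from the barycentric subdivision of $F_R$ to $E_R$, and hence a map $D_R:|F_R|\to|E_R|$. We call it \emph{Dowker's map}.

\begin{theorem}[Functorial Dowker Theorem; Theorem 3 and its proof, \cite{CM18}]\label{thm:fdt}
The map $D_R$ is a homotopy equivalence whose homotopy class does not depend on the witnesses. If $R\subseteq R'$, then $|\iota_E|\circ D_R\simeq D_{R'}\circ|\iota_F|$, where $\iota_E:E_R\to E_{R'}$ and $\iota_F:F_R\to F_{R'}$ are the inclusions.
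\end{theorem}

To measure maps, we use the standard all-right spherical metric, in which a $k$-simplex is an orthant of the unit sphere $S^k$. This orthant has volume
\[
v_k:=2^{-k-1}\vol(S^k)=k^{-k/2}e^{O(k)}.
\]
We call a map $\Gamma$ between complexes \emph{Lipschitz} if it is Lipschitz on each simplex. For a $k$-simplex $\tau$, we write $\vol(\Gamma|_\tau)$ for the $k$-dimensional volume of its image, counted with multiplicity (see \S\ref{sec:background}). Under Dowker's map, the image of $\tau$ can have volume $(k+1)!\,v_k=k^{k/2}e^{O(k)}$.

\begin{question}\label{q}
What is the best bound on the volumes of images of $k$-simplices that homotopy equivalences $|F_R|\to|E_R|$ can achieve for all relations $R$? Can it be achieved functorially?
\end{question}

\lead{The sharp functorial Dowker theorem.}
Our main result answers Question~\ref{q} in every dimension. Put
\[
W_k:=(k+1)\Big(\frac{\pi}{2}\Big)^k .
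\]
A family of relations $R_p\subseteq X\times Y$ indexed by a poset $P$ is \emph{nested} if $R_p\subseteq R_q$ whenever $p\leq q$. The poset is a \emph{forest} if $\{q:q\leq p\}$ is well-ordered for each $p\in P$. Finite chains and $\mathbb N$ are examples. The sets $X$ and $Y$ may be infinite.

\begin{theorem}[The Sharp Functorial Dowker Theorem]\label{thm:main}\
\begin{enumerate}
\item Let $(R_p)_{p\in P}$ be a nested family indexed by a forest. There are Lipschitz homotopy equivalences $\Gamma_p:|F_{R_p}|\to|E_{R_p}|$, homotopic to $D_{R_p}$, such that
\[
|\iota_E|\circ\Gamma_p=\Gamma_q\circ|\iota_F|\qquad\text{and}\qquad \vol(\Gamma_p|_\tau)\leq W_k
\]
for all $p\leq q$, all $k\geq1$, and all $k$-simplices $\tau\in F_{R_p}$.
\item For every $k\geq1$ and $\varepsilon>0$, there is a finite relation $R$ such that every Lipschitz homotopy equivalence $\Gamma:|F_R|\to|E_R|$ satisfies $\vol(\Gamma|_\tau)>W_k-\varepsilon$ for some $k$-simplex $\tau$.
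\item If $P$ is not a forest, then some nested family indexed by $P$ admits no maps $|F_{R_p}|\to|E_{R_p}|$ that commute strictly with the inclusions.
\end{enumerate}
\end{theorem}

Thus the superexponential volume of Dowker's map can be replaced by an exponential one. The two agree for $k=1$. For $k=2$ the bound drops from $3\pi$ to $3\pi^2/4$, and for $k=3$ from $3\pi^2$ to $\pi^3/2$. Part (2) assumes nothing about the homotopy class of $\Gamma$ or about its size in other dimensions. In particular, requiring functoriality does not change the optimal constant.

For the construction, we replace the barycentric subdivision by a random face, whose vertices are selected independently. The lower bound is the larger part of the work. We use angle functions on $|E_R|$ to turn $\Gamma$ into a matrix indexed by the $k$-simplices of $F_R$. Its diagonal entries are bounded by volumes, and its action on cycles is determined by homology. When the cycles occupy almost all the dimensions of the chain space, a trace estimate compares these two pieces of information.

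\lead{The size of dual cycles.}
One may also wish to transport a single homology class, choosing its representative freely. Let $A\neq0$ be an abelian group with a \emph{norm}, meaning that $|0|=0$, $|a|=|-a|>0$ for $a\neq 0$, and $|a+b|\leq|a|+|b|$. For a simplicial complex $\Sigma$ and $\alpha\in H_k(\Sigma;A)$, define
\[
\|\alpha\|:=\inf\sum_\tau|z(\tau)|,\qquad \vol(\alpha):=\inf\sum_i|a_i|\vol(f_i).
\]
The infima run over the simplicial cycles $z$ and the Lipschitz singular cycles $\sum_i a_if_i$ that represent $\alpha$. For $A=\Z_2$ with $|1|=1$, the number $\|\alpha\|$ counts the simplices in a smallest representative.

\begin{theorem}\label{thm:classes}
Let $k\geq1$. For every relation $R$ and every $\alpha\in H_k(F_R;A)$, we have $\vol((D_R)_\#\alpha)\leq W_k\|\alpha\|$. There is a finite relation $R$ with $H_k(F_R;A)\neq0$ such that
\[
\vol((D_R)_\#\alpha)\geq\frac{W_k}{e(k+1)^3}\,\|\alpha\|\qquad\text{for all }\alpha\in H_k(F_R;A).
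\]
\end{theorem}

As an application, we find that $(k+1)!$ is not the right order of growth for the number of simplices either.

\begin{corollary}\label{cor:count}
Let $c_k$ be the least constant such that $\|(D_R)_\#\alpha\|\leq c_k\|\alpha\|$ for all $R$ and all $\alpha\in H_k(F_R;A)$. Then
\[
\frac{W_k}{e(k+1)^3v_k}\leq c_k\leq\pi^k\sqrt{(k+1)!}\,,\qquad\text{and hence}\qquad c_k=k^{k/2}e^{O(k)}.
\]
\end{corollary}

\begin{remark}[Sources of the techniques]
For a finite chain of relations, strict commutation without a volume bound follows from Theorem~\ref{thm:fdt} and the homotopy extension property. Our compatible witnesses play the same role as the pointed covers of Bauer, Kerber, Roll, and Rolle \cite{BKRR23}. Up to scale, the spherical metric is the Fisher--Rao metric, and its flatness on products of Bernoulli distributions is classical. Mapping into a sphere by square roots of probabilities and bounding volumes there by calibration is a method of Besson, Courtois, and Gallot \cite{BCG95}. The passage from volumes to numbers of simplices is a deformation argument in the manner of Federer and Fleming \cite{FF60}, carried out with the exponential clocks of \cite{BNS13}.
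\end{remark}

\subsection{Organization of the paper}
In \S\ref{sec:background} we collect facts about volumes and degrees. In \S\ref{sec:bernoulli} we construct the maps $\Gamma_p$, prove parts (1) and (3) of Theorem~\ref{thm:main}, and apply them to networks. Part (2) is proved in \S\ref{sec:optimal}. Theorem~\ref{thm:classes} and Corollary~\ref{cor:count} are proved in \S\ref{sec:sparse}. Two auxiliary lemmas are proved in Appendix~\ref{app}.

\subsection{Notation}
Simplices are finite nonempty sets, and $V(\Sigma)$ is the vertex set of $\Sigma$. Relations and complexes may be empty. The map induced by $f$ on homology is $f_\#$, and coefficients are in $\Z$ unless they are displayed. The Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix are both written $\|\cdot\|_2$.

\section{Background on volumes in simplicial complexes}\label{sec:background}

We realize a simplicial complex $\Sigma$ as
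\[
|\Sigma|:=\Big\{u:V(\Sigma)\to[0,1]\ :\ \supp u\in\Sigma,\ \sum_vu_v^2=1\Big\},
\]
with the weak topology. The barycentric coordinates of $u$ are the numbers $u_v^2$. A map $f$ from a spherical $k$-simplex to $|\Sigma|$ is \emph{Lipschitz} if it takes values in a finite subcomplex and is Lipschitz for $\|\cdot\|_2$. It is then differentiable almost everywhere \cite[3.1.6]{Fed69}, and we set
\[
Jf:=\sqrt{\det(Df^\top Df)},\qquad \vol(f):=\int Jf .
\]

In these coordinates, a map of vertices $\psi$ acts by
\begin{equation}\label{eq:push}
|\psi|(u)_w=\Big(\sum_{\psi(v)=w}u_v^2\Big)^{1/2}.
\end{equation}
This map is $1$-Lipschitz by the triangle inequality, so composing with it does not increase volumes.

We use the \emph{area formula} \cite[3.2.5]{Fed69}. If $g$ is a locally Lipschitz map from a relatively open subset of a $k$-simplex to $\R^k$, and $h\geq0$ is measurable, then
\[
\int h\,|\det Dg|=\int_{\R^k}\sum_{s\in g^{-1}(q)}h(s)\,dq .
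\]
Call $q$ a \emph{regular value} of $g$ if each of its preimages is an interior point of the simplex at which $g$ is differentiable with $\det Dg\neq0$. Almost every $q$ is regular, by the area formula. A preimage of a regular value is isolated, and the local degree there is the sign of $\det Dg$. If $g^{-1}(q)$ is a finite set of interior points, we write $\deg(g,q)$ for the sum of the local degrees.

We also use the following consequence of excision (cf.\ \cite[Proposition 2.30]{Hat02}). Suppose that a point $q$ of a polyhedron $L$ has an oriented open $k$-cell as a neighborhood. Let $\sum_ia_ig_i$ be a singular $k$-cycle in $L$ such that each $g_i^{-1}(q)$ is a finite set of interior points. Then the image of its class in $H_k(L,L\setminus\{q\};A)=A$ is
\begin{equation}\label{eq:local}
\sum_i\deg(g_i,q)\,a_i .
\end{equation}

The next lemma compares our two measures of size. Its constants do not depend on the dimension of the complex. It is needed only for Corollary~\ref{cor:count}.

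\begin{lemma}[Deformation Lemma]\label{lem:deform}
For every simplicial complex $\Sigma$, every $k\geq1$, and every $\alpha\in H_k(\Sigma;A)$,
\[
\frac{\vol(\alpha)}{v_k}\leq\|\alpha\|\leq\frac{2^k\,k!}{\sqrt{(k+1)!}}\,\vol(\alpha).
\]
\end{lemma}

\section{The Bernoulli map of a relation}\label{sec:bernoulli}

Let $R\subseteq X\times Y$. For $u\in|F_R|$ and $y\in Y$, put
\[
\theta_y(u):=\frac{\pi}{2}\cdot\frac{u_y}{\max_{y'}u_{y'}},
\]
where $u_y=0$ if $y$ is not a vertex of $F_R$. On a $k$-simplex $\tau$, the map $\theta=(\theta_y)_{y\in\tau}$ is a bi-Lipschitz homeomorphism from $|\tau|$ onto
\[
Q(\tau):=\big\{t\in[0,\pi/2]^\tau:\max_yt_y=\pi/2\big\},
\]
with inverse $t\mapsto t/\|t\|_2$. The set $Q(\tau)$ is a union of $k+1$ cubes of dimension $k$ and side $\pi/2$, so its volume is $W_k$.

\begin{definition}[Bernoulli map]
Fix witnesses $x_S$ for all $S\in F_R$. For $u\in|F_R|$, $S\in F_R$, and $x\in X$, define
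\[
B(u)_S:=\prod_{y\in S}\sin\theta_y(u)\prod_{y\notin S}\cos\theta_y(u),\qquad
\Gamma(u)_x:=\Big(\sum_{S:\,x_S=x}B(u)_S^2\Big)^{1/2}.
\]
We call $\Gamma$ the \emph{Bernoulli map} of these witnesses.
\end{definition}

To interpret the formulas, form a random set by including each $y$ independently with probability $\sin^2\theta_y(u)$. This set lies in $\supp u$ and contains every point at which $u$ is maximal. Hence it is a simplex of $F_R$. Its distribution is $(B(u)_S^2)_S$, and the distribution of its witness is $(\Gamma(u)_x^2)_x$.

\begin{proposition}\label{prop:bernoulli}
The Bernoulli map is a Lipschitz map $|F_R|\to|E_R|$ homotopic to $D_R$. It satisfies $\vol(\Gamma|_\tau)\leq W_k$ for every $k\geq 1$ and every $k$-simplex $\tau$.
\end{proposition}

\begin{proof}
Let $u$ attain its maximum at $y_0$. Every $S$ with $B(u)_S\neq0$ contains $y_0$. So every point of $\supp\Gamma(u)$ is related to $y_0$, and $\Gamma(u)\in|E_R|$.

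On $|\tau|$, the map $B$ is the composite of $\theta$ with
\[
t\longmapsto\bigotimes_{y\in\tau}(\cos t_y,\sin t_y).
\]
The partial derivatives of the latter map are orthonormal, because $(\cos t_y,\sin t_y)$ and its derivative are orthogonal unit vectors. Thus $B|_\tau$ is Lipschitz, and its volume is $\vol(Q(\tau))=W_k$. The map $\Gamma$ is obtained from $B$ by a map of the form \eqref{eq:push}. Hence $\Gamma|_\tau$ is Lipschitz and has volume at most $W_k$.

Finally, $u$ lies in the simplex of the barycentric subdivision whose vertices are the nonempty sets $\{y:u_y\geq t\}$, $t>0$. All of these contain $y_0$, so every point of $\supp D_R(u)$ is also related to $y_0$. Therefore $\Gamma(u)$ and $D_R(u)$ lie in a common simplex of $E_R$, and linear interpolation of barycentric coordinates is a homotopy between the two maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (3)]
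For each $q\in P$ and $S\in F_{R_q}$, fix a witness $x(q,S)$ for $S$ with respect to $R_q$. For $S\in F_{R_p}$, let $b(p,S)$ be the least $q\leq p$ such that $S\in F_{R_q}$. It exists because $P$ is a forest. Let $\Gamma_p$ be the Bernoulli map of $R_p$ with the witnesses $x(b(p,S),S)$.

If $p\leq q$ and $S\in F_{R_p}$, then $b(q,S)\leq p$, and so $b(q,S)=b(p,S)$. The value of a Bernoulli map at $u$ involves only the witnesses of faces of $\supp u$. Hence $\Gamma_q$ restricts to $\Gamma_p$. The rest of (1) follows from Proposition~\ref{prop:bernoulli} and Theorem~\ref{thm:fdt}.

For (3), choose $p\in P$ and a nonempty set $X\subseteq\{q:q\leq p\}$ with no least element. Put $Y:=\{y\}$ and $R_q:=\{(x,y):x\in X,\ x\leq q\}$. Strict commutation would give $\Gamma_p(y)=\Gamma_x(y)\in|E_{R_x}|$ for every $x\in X$. Any point of $\supp\Gamma_p(y)$ would then be a least element of $X$, a contradiction.
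\end{proof}

Over an arbitrary poset, one can still choose a Bernoulli map for each relation. These maps satisfy the volume bound, and they commute with the inclusions up to homotopy by Theorem~\ref{thm:fdt}.

We now specialize to the setting of \cite{CM18}. A \emph{network} is a finite set $X$ with a function $\omega:X\times X\to\R$. Its sink and source complexes $\mathfrak D^{\mathrm{si}}_\delta$ and $\mathfrak D^{\mathrm{so}}_\delta$ are $E_{R_\delta}$ and $F_{R_\delta}$, where $R_\delta:=\{(x,x'):\omega(x,x')\leq\delta\}$.

\begin{corollary}[Dowker duality with volume bounds]
For every network, there is a Lipschitz self-map $\Gamma$ of the full simplex on $X$ that restricts to a homotopy equivalence $|\mathfrak D^{\mathrm{so}}_\delta|\to|\mathfrak D^{\mathrm{si}}_\delta|$ for every $\delta\in\R$, and that satisfies $\vol(\Gamma|_\tau)\leq W_k$ for every $k\geq1$ and every $k$-simplex $\tau$.
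\end{corollary}

\begin{proof}
The distinct relations $R_\delta$ form a finite chain ending with $X\times X$. Apply Theorem~\ref{thm:main}(1) to this chain.
\end{proof}

The same map therefore transports a cycle at its birth time and a chain that it bounds at its death time, with control on both volumes.

\section{Transversal relations and optimality of the constant}\label{sec:optimal}

Fix $k\geq1$ and $N\geq2$. Let $Y$ be the disjoint union of $k+1$ copies $Y_0,\dots,Y_k$ of $\{1,\dots,N\}$. A \emph{transversal} is a subset of $Y$ with exactly one point in each $Y_i$. We identify the set $X$ of transversals with $\{1,\dots,N\}^{k+1}$. In this section and the next, $R$ denotes the \emph{transversal relation}
\[
R:=\{(T,y)\in X\times Y:y\in T\}.
\]
The maximal simplices of $F_R$ are the transversals, and we orient them by the order of the classes $Y_i$. As $F_R$ has dimension $k$, we identify $H_k(F_R;A)$ with the group of simplicial $k$-cycles. These are the functions $z:X\to A$ whose sums along each of the $k+1$ coordinate directions vanish. The simplices of $E_R$ are the families of transversals with a common point.

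\subsection{Angle maps}

For $u\in\R^X$ and $y\in Y$, let $u^y$ be the restriction of $u$ to the transversals containing $y$. On the unit sphere of $\R^X$, define
\[
\ph_y(u):=\arcsin\|u^y\|_2 .
\]
This is the spherical distance to the great subsphere $\{u^y=0\}$. It is therefore Lipschitz, and it is smooth with unit gradient where $0<\ph_y<\pi/2$. For each $i$, we have
\begin{equation}\label{eq:sum}
\sum_{y\in Y_i}\sin^2\ph_y=1 .
\end{equation}

Let $u\in|E_R|$, and let $y_0\in Y_i$ be a common point of the transversals in $\supp u$. Then $\ph_{y_0}(u)=\pi/2$, and $\ph_y(u)=0$ for the other $y\in Y_i$. So for every $T\in X$ we obtain an \emph{angle map}
\[
\ph_T:=(\ph_y)_{y\in T}:|E_R|\longrightarrow\partial\big([0,\pi/2]^T\big).
\]
Let $Q^\circ(T)$ be the union of the interiors of the $k+1$ cubes of $Q(T)$. It is open in $\partial([0,\pi/2]^T)$ and has volume $W_k$. We orient it by means of $\theta:|T|\to Q(T)$.

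The angle maps recover a cycle of $F_R$ from any representative of its dual class.

\begin{lemma}\label{lem:degree}
Let $z\in H_k(F_R;A)$, and let $\sum_ia_if_i$ be a Lipschitz cycle in $|E_R|$ representing $(D_R)_\#z$. Then for every $T\in X$ and almost every $q\in Q^\circ(T)$,
\[
\sum_i\deg(\ph_T\circ f_i,q)\,a_i=z(T).
\]
\end{lemma}

\begin{proof}
Let $q$ be a regular value of all the maps $\ph_T\circ f_i$. By \eqref{eq:local}, the left side is the image of $(\ph_T)_\#(D_R)_\#z$ in the local homology at $q$. By Proposition~\ref{prop:bernoulli}, we may compute this image from the cycle $\sum_\tau z(\tau)\Gamma|_\tau$, for any Bernoulli map $\Gamma$.

Since $N\geq2$, each $S\in F_R$ extends to a transversal $x_S$ with $x_S\cap T=S\cap T$. We use these witnesses. For $y\in T$ and $u\in|F_R|$, we get
\[
\sin^2\ph_y(\Gamma(u))=\sum_{S\ni y}B(u)_S^2=\sin^2\theta_y(u).
\]
Hence $\ph_T\circ\Gamma$ equals $\theta$ on $|T|$. If $u$ is not in the interior of $|T|$, then some coordinate of $\ph_T(\Gamma(u))$ is zero. So $q$ has exactly one preimage in $|F_R|$. It is interior to $|T|$ and has local degree $1$, which gives the value $z(T)$.
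\end{proof}

Let $f$ be a Lipschitz $k$-simplex in $|E_R|$. We write $j_Tf$ for the signed Jacobian of $\ph_T\circ f$ on the open set $(\ph_T\circ f)^{-1}(Q^\circ(T))$, extended by zero.

\begin{lemma}\label{lem:jac}
Almost everywhere, we have $|j_Tf|\leq Jf$ for each $T\in X$, and
\[
\sum_{T\in X}(j_Tf)^2\leq(3k)^k(Jf)^2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be differentiable at an interior point $s$, and put $u:=f(s)$. Let $y_0\in Y_i$ be a common point of the transversals in $\supp u$. Call $y$ \emph{active} if $0<\ph_y(u)<\pi/2$. Then $j_Tf(s)=0$ unless $T$ consists of $y_0$ and $k$ active points. In that case, $j_Tf(s)$ is up to sign the determinant of the $k$ covectors $d\ph_y\circ Df(s)$, $y\in T\setminus\{y_0\}$. All these determinants vanish if $Jf(s)=0$, so assume $Jf(s)>0$.

Let $w_1,\dots,w_k$ be an orthonormal basis of the image of $Df(s)$. Put $a_y:=(\sum_l d\ph_y(w_l)^2)^{1/2}$ for active $y$, and $a_y:=0$ otherwise. For $T\ni y_0$, Hadamard's inequality gives
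\begin{equation}\label{eq:hadamard}
|j_Tf(s)|\leq Jf(s)\prod_{y\in T\setminus\{y_0\}}a_y .
\end{equation}
Since $a_y\leq1$, the first assertion follows.

Now let $w$ be a unit tangent vector at $u$, and let $y$ be active. Differentiating $\sin\ph_y=\|u^y\|_2$ gives
\[
\cos\ph_y(u)\,|d\ph_y(w)|=\frac{|\langle u^y,w^y\rangle|}{\|u^y\|_2}\leq\|w^y\|_2 .
\]
So $d\ph_y(w)^2\leq2\|w^y\|_2^2$ whenever $\sin^2\ph_y(u)\leq1/2$. By \eqref{eq:sum}, this condition fails for at most one $y$ in each class $Y_j$, and for that $y$ we use $d\ph_y(w)^2\leq1$. As $\sum_{y\in Y_j}\|w^y\|_2^2=1$, the sum of $d\ph_y(w)^2$ over the active $y\in Y_j$ is at most $3$. Hence $\sum_{y\in Y_j}a_y^2\leq3k$. Squaring \eqref{eq:hadamard} and summing over $T\ni y_0$ proves the second assertion.
\end{proof}

The value $(3k)^k$ will not matter. We only use that it is independent of $N$.

\subsection{A trace estimate}

Order $X$ lexicographically. For $1\leq n\leq N^{k+1}$, let $F_n\subseteq F_R$ consist of the first $n$ transversals and their faces, and put $Z_n:=H_k(F_n)\subseteq H_k(F_R)$.

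\begin{proposition}\label{prop:trace}
Let $\Gamma:|F_R|\to|E_R|$ be Lipschitz, and suppose that $(D_R)_\#^{-1}\circ\Gamma_\#$ maps each $Z_n$ onto itself. Then
\[
\max_{\tau\in X}\vol(\Gamma|_\tau)\geq W_k\cdot\frac{(1-1/N)^{k+1}}{1+C_k\sqrt{(\log N)/N}},\qquad C_k:=\sqrt{8(k+1)(3k)^k}.
\]
\end{proposition}

\begin{proof}
Write the maximum as $\mu W_k$. Define a real $X\times X$ matrix $M$ by
\[
M_{T,\tau}:=\frac1{W_k}\int_{|\tau|}j_T(\Gamma|_\tau)=\frac1{W_k}\int_{Q^\circ(T)}\deg(\ph_T\circ\Gamma|_\tau,q)\,dq .
\]
The second equality is the area formula. We apply the first part of Lemma~\ref{lem:jac} to the diagonal entries. To each column, we apply the second part and the triangle inequality for vector-valued integrals. This gives
\begin{equation}\label{eq:M}
|M_{T,T}|\leq\mu,\qquad\|M\|_2^2\leq N^{k+1}(3k)^k\mu^2 .
\end{equation}
For an integral cycle $z$, Lemma~\ref{lem:degree} applied to $\sum_\tau z(\tau)\Gamma|_\tau$ shows that
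\begin{equation}\label{eq:Mz}
Mz=(D_R)_\#^{-1}\Gamma_\#z .
\end{equation}

We next choose a basis of the real cycles. Write $\delta_a$ and $\delta_T$ for the standard basis vectors of $\R^N$ and $\R^X$. The vectors
\[
h_a:=\frac{(a-1)\delta_a-\delta_1-\dots-\delta_{a-1}}{\sqrt{a(a-1)}},\qquad 2\leq a\leq N,
\]
form an orthonormal basis of the vectors in $\R^N$ with sum zero. Put $X^\circ:=\{2,\dots,N\}^{k+1}$. Then the vectors
\[
g_T:=h_{a_0}\otimes\dots\otimes h_{a_k},\qquad T=(a_0,\dots,a_k)\in X^\circ,
\]
form an orthonormal basis of $H_k(F_R;\R)$.

\begin{claim}\label{cl:diag}
For every $T\in X^\circ$, we have $|\langle g_T,Mg_T\rangle|=1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:diag}]
The last element of the support of $g_T$ is $T$. Hence the real cycles of $F_n$, which form the real span of $Z_n$, have as a basis the $g_T$ with $T\in X^\circ\cap F_n$. By \eqref{eq:Mz} and the hypothesis, $M$ restricts to an automorphism of the lattice $Z_n$. So it preserves the real span and has determinant $\pm1$ there. This holds for all $n$. Therefore the restriction of $M$ to the cycles is triangular in the basis $(g_T)$, with diagonal entries $\pm1$.
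\end{proof}

\begin{claim}\label{cl:close}
We have $\sum_{T\in X^\circ}\|g_T-\delta_T\|_2^2\leq2(k+1)N^k\log N$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:close}]
We have $\langle g_T,\delta_T\rangle=\prod_i\sqrt{1-1/a_i}\geq1-\sum_i1/a_i$. Thus $\|g_T-\delta_T\|_2^2\leq2\sum_i1/a_i$. Now sum over $T$ and use $\sum_{a=2}^N1/a\leq\log N$.
\end{proof}

For $T\in X^\circ$, we have the identity
\[
\langle g_T,Mg_T\rangle=M_{T,T}+\langle g_T-\delta_T,Mg_T\rangle+\langle M^\top\delta_T,g_T-\delta_T\rangle .
\]
Both $\sum_T\|Mg_T\|_2^2$ and $\sum_T\|M^\top\delta_T\|_2^2$ are at most $\|M\|_2^2$, since both families of vectors $(g_T)$ and $(\delta_T)$ are orthonormal. Take absolute values in the identity and sum over $X^\circ$. The two claims, the Cauchy--Schwarz inequality, and \eqref{eq:M} give
\[
(N-1)^{k+1}\leq N^{k+1}\mu+2\sqrt{2(k+1)N^k\log N}\,\|M\|_2
\leq N^{k+1}\mu\Big(1+C_k\sqrt{\frac{\log N}{N}}\Big).
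\]
This is the required bound on $\mu$.
\end{proof}

\subsection{Arbitrary homotopy equivalences}

Proposition~\ref{prop:trace} already applies to all Lipschitz maps homotopic to $D_R$. To handle the other homotopy classes, we enlarge $F_R$ so that the subgroups $Z_n$ are determined by the homotopy type.

\begin{lemma}\label{lem:rigid}
There is a finite simplicial complex $K\supseteq F_R$ with a simplicial retraction $r:K\to F_R$ such that the inclusion identifies $H_k(F_R)$ with $H_k(K)$, and every homotopy equivalence $|K|\to|K|$ maps each $Z_n$ onto itself.
\end{lemma}

\begin{proof}
Put $d_n:=(k+1)n$, and regard $S^{d_n}$ as the boundary of a simplex, with a base vertex $*$. Give $F_n\times S^{d_n}$ the product triangulation determined by orderings of the vertices. Let $K$ be obtained by gluing each of these products to $F_R$ along $F_n\times\{*\}=F_n$. The projections to the first factors define $r$.

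The retraction splits the long exact sequence of $(K,F_R)$. By excision and the K\"unneth formula,
\[
H_j(K)\cong H_j(F_R)\oplus\bigoplus_nH_{j-d_n}(F_n).
\]
The intervals $[0,k]$ and $[d_n,d_n+k]$, $n\geq 1$, are pairwise disjoint. Hence $H_k(K)=H_k(F_R)$, and $H_{d_n+k}(K)$ consists of the classes $z\times[S^{d_n}]$ with $z\in Z_n$.

We show that
\[
Z_n=\{\beta\frown\gamma:\ \beta\in H_{d_n+k}(K),\ \gamma\in H^{d_n}(K)\}.
\]
Each such $\beta$ comes from $F_n\times S^{d_n}$. By naturality of the cap product, $\beta\frown\gamma$ lies in the image of $H_k(F_n\times S^{d_n})$, which is $Z_n$. For the reverse inclusion, consider the map $|K|\to S^{d_n}$ that is the second projection on $F_n\times S^{d_n}$ and is constant elsewhere. If $\gamma$ is the pullback of a generator under this map, then $(z\times[S^{d_n}])\frown\gamma=\pm z$.

This description of $Z_n$ is invariant under homotopy equivalences of $|K|$, again by naturality.
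\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
Choose $N$ so that the lower bound in Proposition~\ref{prop:trace} exceeds $W_k-\varepsilon$. With $K$ and $r$ as in Lemma~\ref{lem:rigid}, the required relation is
\[
\widehat R:=\{(\kappa,v)\in K\times V(K):v\in\kappa\}.
\]
We have $R\subseteq\widehat R$ and $F_{\widehat R}=K$. For each $\kappa\in K$, choose a transversal $\psi(\kappa)\supseteq r(\kappa)$. If several simplices contain a vertex $v$, their images under $\psi$ contain $r(v)$. Also $\psi(T)=T$ for $T\in X$. So $\psi$ is a simplicial retraction $E_{\widehat R}\to E_R$.

Let $\widehat\Gamma:|F_{\widehat R}|\to|E_{\widehat R}|$ be any Lipschitz homotopy equivalence, and put
\[
\Gamma:=|\psi|\circ\widehat\Gamma\circ|\iota_F|:|F_R|\to|E_R| .
\]
We can write $\widehat\Gamma\simeq D_{\widehat R}\circ h$ for a homotopy equivalence $h$ of $|K|$. Regard $h_\#$ as an automorphism of $H_k(F_R)=H_k(K)$. On this group, Theorem~\ref{thm:fdt} gives
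\[
\Gamma_\#=\psi_\#(D_{\widehat R})_\#(\iota_F)_\#h_\#=\psi_\#(\iota_E)_\#(D_R)_\#h_\#=(D_R)_\#h_\# .
\]
By Lemma~\ref{lem:rigid}, the map $\Gamma$ satisfies the hypothesis of Proposition~\ref{prop:trace}. Since $|\psi|$ does not increase volumes, some $k$-simplex $\tau$ satisfies $\vol(\widehat\Gamma|_\tau)\geq\vol(\Gamma|_\tau)>W_k-\varepsilon$.
\end{proof}

\section{Sparse relations and the size of dual cycles}\label{sec:sparse}

In the transversal relation, one piece of a cycle in $|E_R|$ can contribute to exponentially many angle maps. To obtain a bound for individual classes, we discard most transversals. The following lemma is an instance of the deletion argument of Brown, Erd\H{o}s, and S\'os \cite{BES73}.

\begin{lemma}\label{lem:sparse}
Let $m:=(k+1)^3$. For large $N$, there is a set $X'\subseteq X$ with $\card(X')>(k+1)N^k$ such that every set of at most $m$ points of $Y$ contains at most $m$ members of $X'$.
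\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The upper bound follows by applying a Bernoulli map to a simplicial representative of $\alpha$.

For the lower bound, take $X'$ from Lemma~\ref{lem:sparse}, and put $R':=R\cap(X'\times Y)$. The complex $F_{R'}$ has dimension $k$. It has more than $(k+1)N^k$ simplices of dimension $k$, and at most $(k+1)N^k$ of dimension $k-1$. So it has a nonzero integral $k$-cycle, whose coefficients we may take to have greatest common divisor $1$. Multiplying this cycle by a nonzero element of $A$ shows that $H_k(F_{R'};A)\neq0$.

Let $z\in H_k(F_{R'};A)$, and let $\sum_ia_if_i$ be a Lipschitz cycle in $|E_{R'}|$ representing $(D_{R'})_\#z$. By Theorem~\ref{thm:fdt}, it represents $(D_R)_\#z$ in $|E_R|$. Put $\eta:=\pi/(2k+2)$, and let $U_T\subseteq Q^\circ(T)$ consist of the points all of whose coordinates exceed $\eta$. Then
\[
\vol(U_T)=W_k\Big(1-\frac1{k+1}\Big)^k\geq\frac{W_k}{e}.
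\]
For almost every $q\in U_T$, Lemma~\ref{lem:degree} gives $|z(T)|\leq\sum_i|a_i|\card\big((\ph_T\circ f_i)^{-1}(q)\big)$. We integrate over $U_T$. By the area formula and Lemma~\ref{lem:jac},
\begin{equation}\label{eq:UT}
\frac{W_k}{e}\,|z(T)|\leq\sum_i|a_i|\int_{(\ph_T\circ f_i)^{-1}(U_T)}Jf_i .
\end{equation}

Now fix $u\in|E_{R'}|$. We have $\sin\eta\geq1/(k+1)$, and $\sum_{y\in Y}\sin^2\ph_y(u)=k+1$ by \eqref{eq:sum}. Hence at most $m$ points $y$ satisfy $\ph_y(u)>\eta$. By the choice of $X'$, at most $m$ transversals $T\in X'$ satisfy $\ph_T(u)\in U_T$. Summing \eqref{eq:UT} over $T\in X'$ therefore gives
\[
\frac{W_k}{e}\,\|z\|\leq(k+1)^3\sum_i|a_i|\vol(f_i).
\]
Thus $R'$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Apply Lemma~\ref{lem:deform} to the dual class in each of the two bounds of Theorem~\ref{thm:classes}. For the upper bound, note that $2^kk!\,W_k/\sqrt{(k+1)!}=\pi^k\sqrt{(k+1)!}$. Stirling's formula shows that both bounds are $k^{k/2}e^{O(k)}$.
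\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} gives the exact volume cost of Dowker duality in each dimension, and the exact class of index posets over which the duality can always be made strict. A single explicit map attains the optimal bound in all dimensions.

For individual homology classes our results are less precise. Theorem~\ref{thm:classes} leaves a factor $e(k+1)^3$, and Corollary~\ref{cor:count} leaves an exponential factor. The optimal constant for classes need not equal $W_k$. For example, a closed edge path in $F_R$ can be sent to the path through the witnesses of its edges, which costs at most $\pi/2$ per edge, whereas $W_1=\pi$. We do not know whether the ratio between the optimal constants for maps and for classes stays bounded as $k\to\infty$.

\appendix

\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:deform}]
The first inequality holds because a simplicial cycle is a Lipschitz cycle whose simplices have volume $v_k$.

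For the second, let $\sum_ia_if_i$ be a Lipschitz cycle representing $\alpha$. We may replace $\Sigma$ by a finite subcomplex containing it. Let $\xi_v$, $v\in V(\Sigma)$, be independent exponential random variables of mean $1$. For $u\in|\Sigma|$, put $r_v:=u_v^2/\xi_v$. Let $t$ be the $(k+2)$-th largest of these numbers, with $t:=0$ if there are at most $k+1$ vertices. On the open set $\Omega:=\{u:\max_vr_v>t\}$, let $\rho(u)$ be the point whose barycentric coordinates are proportional to $\max(r_v-t,0)$.

The map $\rho$ is continuous and takes values in the $k$-skeleton. Since $\supp\rho(u)\subseteq\supp u$, it is homotopic in $|\Sigma|$ to the inclusion of $\Omega$. The point $\rho(u)$ is the barycenter of a $k$-simplex $\sigma$ exactly when the $r_v$, $v\in\sigma$, are equal and exceed all the others. In that case we say that $\sigma$ \emph{wins} at $u$.

Let $f$ be one of the $f_i$, and write $u=f(s)$. For a simplex $\sigma=\{p_0,\dots,p_j\}$, define
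\[
\ell_\sigma(s):=\Big(\log\frac{u_{p_l}^2}{u_{p_0}^2}\Big)_{l=1}^j,\qquad
\zeta_\sigma:=\Big(\log\frac{\xi_{p_l}}{\xi_{p_0}}\Big)_{l=1}^j .
\]
The map $\ell_\sigma$ is defined and locally Lipschitz where all $u_{p_l}>0$. On this set, the $r_v$, $v\in\sigma$, are equal exactly when $\ell_\sigma(s)=\zeta_\sigma$. The random vector $\zeta_\sigma$ has a density on $\R^j$.

For $j=k+1$, the image of $\ell_\sigma$ has measure zero. So almost surely the cycle lies in $\Omega$. For $j=k$, the vector $\zeta_\sigma$ is almost surely a regular value of $\ell_\sigma$. Suppose that this holds and that $\sigma$ wins at $f(s)$. Take as a chart on $\sigma$ the differences between the barycentric coordinates at $p_l$ and at $p_0$. Near $s$, the map $\rho\circ f$ is then a positive continuous multiple of
\[
\big(\exp((\ell_\sigma-\zeta_\sigma)_l)-1\big)_{l=1}^k .
\]
So $s$ is an isolated preimage of the barycenter, with local degree $\pm1$. Let $n(f)$ be the number of pairs $(\sigma,s)$ such that the $k$-simplex $\sigma$ wins at $f(s)$; it is finite by compactness. The class of $\sum_ia_i(\rho\circ f_i)$ in the $k$-skeleton is a simplicial cycle representing $\alpha$, and \eqref{eq:local} computes its coefficients. Hence, almost surely,
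\begin{equation}\label{eq:count}
\|\alpha\|\leq\sum_i|a_i|\,n(f_i).
\end{equation}

It remains to bound the expectation of $n(f)$. Fix a $k$-simplex $\sigma$. In the coordinates $(\xi_{p_0},\zeta_\sigma)$, the variables $\xi_v$, $v\in\sigma$, have density $\exp(-\sum_{v\in\sigma}\xi_v)\prod_{l=1}^k\xi_{p_l}$. If $\ell_\sigma(s)=\zeta_\sigma$, then $\xi_v=cu_v^2$ for all $v\in\sigma$, where $c:=\xi_{p_0}/u_{p_0}^2$. Given these variables, $\sigma$ wins at $f(s)$ with probability $\exp(-c\sum_{v\notin\sigma}u_v^2)$. Since $\sum_vu_v^2=1$, the contribution of $\sigma$ to $\mathbb E\,n(f)$ is
\[
\int_{\R^k}\sum_{s\in\ell_\sigma^{-1}(\zeta)}\ \prod_{v\in\sigma}u_v^2\int_0^\infty c^ke^{-c}\,dc\,d\zeta
=k!\int\prod_{v\in\sigma}u_v^2\,|\det D\ell_\sigma| ,
\]
by the area formula.

Let $G$ be the matrix with rows $(u_v,\nabla u_v)\in\R^{k+1}$, $v\in V(\Sigma)$, and let $G_\sigma$ be its square submatrix with rows in $\sigma$. Up to sign, $\det D\ell_\sigma$ is the determinant with rows $(1,2\nabla u_v/u_v)$, $v\in\sigma$. So the last integrand equals $2^k|\det G_\sigma|\prod_{v\in\sigma}u_v$. Moreover,
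\[
\sum_\sigma\prod_{v\in\sigma}u_v^2\leq\frac1{(k+1)!},\qquad
\sum_\sigma(\det G_\sigma)^2\leq\det(G^\top G)=(Jf)^2 .
\]
The first bound comes from expanding $(\sum_vu_v^2)^{k+1}=1$. The second uses the Cauchy--Binet formula and the fact that $u$ is a unit vector orthogonal to its derivatives. By the Cauchy--Schwarz inequality,
\[
\mathbb E\,n(f)\leq\frac{2^k\,k!}{\sqrt{(k+1)!}}\,\vol(f).
\]
Taking expectations in \eqref{eq:count}, and then the infimum over cycles, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Take $N\geq m$, and select each transversal independently with probability $(k+2)/N$. The expected number selected is $(k+2)N^k$. A \emph{bad configuration} is a set of $m$ points of $Y$ together with $m-k+1$ selected transversals contained in it. The expected number of bad configurations is
\[
O\big(N^m\cdot N^{-(m-k+1)}\big)=O(N^{k-1}),
\]
with constants depending only on $k$. So for large $N$, there is an outcome in which the number of selected transversals exceeds the number of bad configurations by more than $(k+1)N^k$. Delete one transversal from each bad configuration, and let $X'$ consist of those that remain. Every set of $m$ points, and hence every smaller set, contains at most $m-k$ members of $X'$.
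\end{proof}

\end{document}
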